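\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\K{\mathcal K}
\newcommand\II{\mathrm{II}}
\newcommand\rank{\operatorname{rank}}
\newcommand\adj{\operatorname{adj}}
\newcommand\trace{\operatorname{trace}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On Kuiper's Conjecture for Tight Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuiper's Conjecture, now a theorem, says that a tight submanifold of a round sphere is algebraic. We prove algebraicity without the sphere. A tight submanifold of an arbitrary $C^\infty$ ovaloid is algebraic provided that, at a single point, its second fundamental form satisfies $\rank \II(v,\cdot)\geq 2$ for all $v\neq0$. When the ovaloid is algebraic, this condition can be omitted. A tight immersion of odd dimension $m\geq3$ is algebraic, with no convexity assumption, provided that the determinant of its second fundamental form is irreducible at a single point. In all three cases we obtain a uniform bound on the degree.
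\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A $C^\infty$ immersion $f$ of a closed connected $m$-manifold $M$ into $\R^N$ is \textit{tight} if every nondegenerate linear height function has as few critical points as a Morse function on $M$ can have. This is so, in particular, when these functions are perfect over some field. Convex hypersurfaces, the standard embeddings of Grassmannians and flag manifolds, and the taut submanifolds of the sphere $S^{N-1}$ are all tight; see \cite{CR}.

In 1984 Kuiper asked whether taut submanifolds are algebraic. Cecil, Chi and Jensen \cite{CCJ}, following a sketch of Pinkall, proved this for proper Dupin hypersurfaces and for taut submanifolds of dimension at most four. Chi \cite{Chi} settled the question in all dimensions. Recently Wiesendorf \cite{W} showed that every Dupin submanifold is algebraic, with a bound on the degree. These proofs depend on the fact that curvature surfaces are round spheres.

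Tightness is a projective notion, and tight immersions are often flexible. Every ovaloid (a closed hypersurface with definite second fundamental form) is tight, and so is every product of ovaloids. Away from the sphere, the algebraicity theorems for smooth tight immersions that we know of concern the largest possible codimension. A tight immersion that spans $\R^N$ has $N\leq m(m+3)/2$, and for $m\geq2$ equality forces a Veronese embedding, by Kuiper \cite{K} for surfaces and by Little and Pohl \cite{LP} in general. Niebergall and Thorbergsson \cite{NT} treat the corresponding extremal case for highly connected manifolds. For analytic surfaces in $\R^4$ there is a structure theorem of Thorbergsson \cite{Th}.

In this paper we show that tightness forces algebraicity under conditions on the second fundamental form that are open, and that can hold in every codimension from three upward. We now describe the results.\\

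For a covector $\xi$ conormal to $M$ at $x$, write $A_\xi=\xi\circ\II$ for the Hessian at $x$ of the corresponding height function. We say that $x$ is \textit{elliptic} if some $A_\xi$ is definite. The elliptic points form an open set $M_+$. It is never empty, since it contains the maximum point of any nondegenerate height function, and it is all of $M$ when $f(M)$ lies in an ovaloid. A nonzero vector $v\in T_xM$ is \textit{reducing} if the linear map $\II(v,\cdot)$ has rank at most one. At an elliptic point, this says that $v$ is an eigenvector of every $A_\xi$ relative to a definite one. In codimension one or two, every elliptic point has reducing vectors. In codimension three or more, a generic second fundamental form has none, if $m\geq2$.

Our main result is Theorem~\ref{main}. \textit{For any tight immersion, a component of $M_+$ that contains one point without reducing vectors is algebraic.} Thus a tight submanifold of an ovaloid is either algebraic or has a reducing vector at every point. The ovaloid need not be algebraic, or even analytic. The product of any such submanifold with a non-analytic plane oval shows that the second alternative is needed. Example~\ref{CP2} shows that the conclusion can fail outside $M_+$.

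In odd dimensions, convexity can be dispensed with. Theorem~\ref{odd} states that \textit{a tight immersion of odd dimension $m\geq3$ is algebraic if the polynomial $\xi\mapsto\det A_\xi$ is irreducible over $\C$ at one point.} Theorem~\ref{ovaloid} states that \textit{every tight submanifold of an algebraic ovaloid is algebraic}; the case of the round sphere is Kuiper's Conjecture. The degree bounds in these theorems lead to the finiteness result in Corollary~\ref{finite}. We do not classify these submanifolds, and the case in which every point has a reducing vector remains open for a general ovaloid (Question~\ref{question}).

The proofs rest on a substitute for roundness. The generic degenerate tangent hyperplanes touch $M$ along submanifolds that play the role of curvature surfaces. Each of these is a hypersurface in a linear space, and it could a priori have any shape. We show that along it the second fundamental form of the family of degenerate hyperplanes has constant rank. Off it, the rank must go up whenever the hypersurface $\det A_\xi=0$ is curved (Lemma~\ref{jump}). The curvature surface is then a determinantal hypersurface, determined by a finite jet of $M$. At a generic elliptic point, the directions that this argument misses are spanned by reducing vectors (Lemma~\ref{elliptic}). A separate argument carries the hypothesis from one point to all the others (Proposition~\ref{onepoint}).

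Several ingredients come from earlier work. The transport of jets along successive curvature surfaces is the method of Pinkall and of \cite{CCJ}. Extracting a degree bound from it, and using the bound to cross the singular set, is due to Wiesendorf \cite{W}. The study of contact loci through their linear spans is classical in projective geometry; see \cite{CC}. The case of multiplicity at least two in Lemma~\ref{leaves} is the argument familiar from the focal locus \cite{Heb}, and Lemma~\ref{elliptic} uses a variant of a theorem of Motzkin and Taussky \cite{MT}.

Section~\ref{sec:alg} collects the real algebraic geometry that we need. Section~\ref{sec:curv} constructs the curvature surfaces and finds their equations. Section~\ref{sec:jets} transports jets along them and proves a local algebraicity theorem. Section~\ref{sec:one} reduces its hypothesis to a condition at one point. The results on tight immersions are deduced in Section~\ref{sec:tight}.

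\section{Algebraic Preliminaries}\label{sec:alg}

A \textit{Nash function} is a smooth semi-algebraic function on an open semi-algebraic set. Nash functions are analytic. A formal power series that satisfies a nonzero polynomial equation is the Taylor series of a Nash function. Both facts are in \cite[Section 8.1]{BCR}.

A smooth function $h$ on a ball that satisfies an equation $P(z,h(z))=0$, with $P$ a nonzero polynomial, is Nash. Indeed, take $P(z,y)$ squarefree, and remove from the ball the zeros of its leading coefficient and of its discriminant with respect to $y$. On each of the finitely many components that remain, $h$ is a semi-algebraic root of $P$. The graph of $h$ is the closure of these pieces. If $\deg P\leq d$, we say that $h$ has \textit{degree at most} $d$.

\begin{definition}
An immersion $f$ of a connected $m$-manifold into $\R^N$ is \textit{algebraic of degree at most} $d$ if every point has a neighborhood whose image is, in suitable affine coordinates, the graph of a Nash map with components of degree at most $d$.
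\end{definition}

In this case $f$ is analytic for a compatible analytic structure. By the identity theorem, its image has an irreducible Zariski closure of dimension $m$.

The next lemma is Wiesendorf's continuation lemma \cite[Section 3]{W}. We include a proof for completeness.

\begin{lemma}\label{glue}
Let $h$ be a smooth function on an open ball $U\subset\R^m$. If $h$ is Nash of degree at most $d$ near each point of a dense subset of $U$, then it is Nash of degree at most $d$ on $U$.
\end{lemma}

\begin{proof}
Let $\mathfrak p_z$ be the prime ideal of polynomials $P$ in $m+1$ variables such that $P(\cdot,h(\cdot))$ vanishes to infinite order at $z$. If $z_i\to z$, $P_i\in\mathfrak p_{z_i}$, $\deg P_i\leq d$ and $P_i\to P$, then $P\in\mathfrak p_z$. Hence every $\mathfrak p_z$ contains a nonzero polynomial of degree at most $d$. It contains no nonzero polynomial in the first $m$ variables alone, so it has height one. It is therefore generated by an irreducible polynomial $P_z$. The degree $d(z)\leq d$ of $P_z$ is lower semicontinuous in $z$.

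Let $S$ be the closed set of points near which $\mathfrak p_z$ is not constant. It suffices to prove that $S$ is empty. Otherwise choose $z_0\in S$ at which $d(z)$ attains its maximum $d_0$ on $S$. Then $d(z)=d_0$ on $S$ near $z_0$. If $z\notin S$ is near $z_0$, let $z'$ be a nearest point of $S$. The ideal is constant along the segment $[z,z')$, so $P_z\in\mathfrak p_{z'}$, and $\mathfrak p_z=\mathfrak p_{z'}$ by irreducibility. Thus $d(z)=d_0$ on a neighborhood of $z_0$.

Let $T^r_z$ be the linear map sending a polynomial $P$ of degree at most $d_0$ to the $r$-jet of $P(\cdot,h(\cdot))$ at $z$. For large $r$, the kernel of $T^r_{z_0}$ is $\R P_{z_0}$. For $z$ near $z_0$ the kernel of $T^r_z$ has dimension at most one, so it equals $\R P_z$, and we may choose $P_z$ smoothly in $z$. Differentiating $T^r_zP_z=0$ and using $T_z^{r+1}P_z=0$ gives $T^r_z(\partial P_z/\partial z^i)=0$. So the line $\R P_z$ is constant near $z_0$, a contradiction.
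\end{proof}

\begin{definition}
A smooth germ $\varphi:(\R^j,0)\to\R^n$ has \textit{complexity at most} $d$ if its components occur among those of a smooth germ $\psi:(\R^j,0)\to\R^{n'}$, $n'\leq d$, such that
\[
G(w,\psi(w))=0,\qquad \det\frac{\partial G}{\partial\psi}(0,\psi(0))\neq0,
\]
for a polynomial map $G:\R^j\times\R^{n'}\to\R^{n'}$ of degree at most $d$.
\end{definition}

The coefficients of $G$ are arbitrary real numbers, so constants have bounded complexity. Suppose that $\varphi$ has bounded complexity, and that $b(w)$ solves a square polynomial system $F(w,\varphi(w),b)=0$ of bounded size and degree, with $\partial F/\partial b$ invertible. Appending $F$ to $G$ gives a block triangular Jacobian, so $b$ has bounded complexity. This applies in particular to sums, products, and quotients with nonvanishing denominator.

\begin{lemma}\label{degree}
Let $\varphi:(\R^m,0)\to\R^m$ be a local diffeomorphism and let $h$ be smooth near $\varphi(0)$. If $(\varphi,h\circ\varphi)$ has complexity at most $d$, then $h$ is Nash near $\varphi(0)$, of degree bounded in terms of $m$ and $d$.
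\end{lemma}

\begin{proof}
The set $\{G=0,\ \det(\partial G/\partial\psi)\neq0\}$ is a manifold of dimension $m$. Its projection to $\R^{m+1}$ contains a germ of the graph of $h$ and has empty interior. Apply quantifier elimination, with the coefficients of $G$ as parameters. The projection is then described by the signs of finitely many polynomials, whose number and degrees depend only on $m$ and $d$. Since it has empty interior, it lies in the zero set of the product of those that are not identically zero.
\end{proof}

\section{Curvature surfaces of a tight submanifold}\label{sec:curv}

A critical point of a function is a \textit{fold} if the kernel of the Hessian is spanned by one vector $v$, and the third derivative in the direction $v$ is nonzero. An immersion is \textit{fold-free} if no height function has a fold. This local property is all that we shall use of tightness.

\begin{lemma}\label{fold}
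A tight immersion is fold-free.
\end{lemma}

\begin{proof}
Suppose that a height function $h$ has a fold at $x$. In suitable coordinates, $h=h(x)+t^3+Q(y)$ with $Q$ a nondegenerate quadratic form. Choose a height function $\ell$ with $\partial_t\ell(x)<0$. Let $U$ be a small compact neighborhood of $x$, and let $\chi$ be a cutoff function supported in its interior and equal to $1$ near $x$. After we eliminate $y$, the critical points of $h+s\ell$ in $U$ are given by
\[
3t^2+s\,\partial_t\ell(x)+O(|st|+s^2)=0 .
\]
So for small $s>0$, the function $h+s\ell$ has two nondegenerate critical points in $U$, and $h-s\ell$ has none. For small $s$, the function $h+s\ell-2s\chi\ell$ has no critical point in $U$ either. Let $h'$ be a nondegenerate height function sufficiently close to $h+s\ell$. Then $h'-2s\chi\ell$ is a Morse function with two fewer critical points than $h'$, which contradicts tightness.
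\end{proof}

Until Section~\ref{sec:tight}, we consider the graph of a smooth map $u:U\to\R^c$ on an open ball $U\subset\R^m$, and we assume that it is fold-free. Put $N=m+c$, and use homogeneous coordinates
\[
y=(y^0,y',y'')\in W=\R\times\R^m\times\R^c,\qquad X(z)=(1,z,u(z)).
\]
The covectors annihilating $X(z)$ and the image of $dX_z$ are
\[
\xi(z,\theta)(y)=\theta\cdot\big(y''-y^0u(z)-Du(z)(y'-y^0z)\big),\qquad\theta\in\R^c .
\]
The Hessian at $z$ of the height function $\xi(z,\theta)\circ X$ is $A(z,\theta)=\theta\cdot D^2u(z)$. For a tangent vector $\delta=(\delta z,\delta\theta)$ to $U\times\R^c$, we have
\begin{equation}\label{dxi}
d\xi(\delta)(y)=\xi(z,\delta\theta)(y)-A(z,\theta)(\delta z,\,y'-y^0z).
\end{equation}
Writing $K=\ker A(z,\theta)$, we obtain
\begin{equation}\label{ker}
\begin{gathered}
\ker d\xi=K\times\{0\},\qquad d\xi(\delta)(X)=0,\\
d\xi(\delta)(dX(v))=-A(\delta z,v).
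\end{gathered}
\end{equation}

\begin{definition}\label{wall}
A \textit{wall} is a smooth hypersurface $D\subset U\times\R^c$ along which $K$ has constant dimension $k\geq1$, and for which there is a vector $\theta_0\in\R^c$ such that $A(z,\theta_0)$ is definite on $K$ at every point of $D$.
\end{definition}

All our statements about walls are local, and we shrink $D$ when convenient.

\begin{lemma}\label{leaves}
A vector $\delta$ is tangent to a wall $D$ if and only if the derivative $\delta A$ vanishes on $K\times K$. In particular, $(0,\theta_0)$ is transverse to $D$. Moreover, $K\times\{0\}$ is tangent to $D$.
\end{lemma}

\begin{proof}
If $\delta$ is tangent to $D$, differentiate $A(v,v')=0$ for sections $v,v'$ of $K$ to see that $\delta A$ vanishes on $K\times K$. Let $g$ be the restriction of $A(z,\theta_0)$ to $K$. Since $g\neq0$, the vector $(0,\theta_0)$ is transverse to $D$. Hence $\delta A|_K=\alpha(\delta)g$ for all $\delta$, where $\alpha$ is a linear form with kernel $TD$.

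For $v,v',v''\in K$, we get
\[
\theta\cdot D^3u(v,v',v'')=\alpha(v,0)\,g(v',v''),
\]
and the left side is symmetric. If $k\geq2$, taking $v'=v''\neq0$ to be $g$-orthogonal to $v$ gives $\alpha(v,0)=0$. If $k=1$, the left side vanishes because there are no folds.
\end{proof}

Thus the projection $D\to U$ is a submersion, and its fibers $D_z$ are hypersurfaces in $\R^c$. By (\ref{ker}), the map $\xi|_D$ has constant rank $n=N-1-k$. Its fibers project to $k$-dimensional submanifolds tangent to $K$, which we call \textit{curvature surfaces}. Its image is an $n$-dimensional submanifold $\K\subset W^*$. Since $\ker d\xi\subset TD$ and $\xi(z,\theta')=d\xi(0,\theta')$, at each point $(z,\theta)$ of $D$ we have
\begin{equation}\label{tangent}
\xi(z,\theta')\in T\K\quad\Longleftrightarrow\quad\theta'\in TD_z .
\end{equation}

Choose linear coordinates on $W^*=\R^n\times\R^{k+2}$ in which $\K$ is a graph $\{(a,\gamma(a))\}$. In the dual coordinates on $W$, the annihilator of the tangent space of $\K$ at $(a,\gamma(a))$ is parametrized by
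\[
Y(a,\eta)=(-D\gamma(a)^{T}\eta,\ \eta),\qquad\eta\in\R^{k+2}.
\]
The second fundamental form of $\K$ in the direction $Y(a,\eta)$ is
\[
B(a,\eta)=\eta\cdot D^2\gamma(a).
\]
For $p=(z,\theta)\in D$, let $a(p)$ be the first component of $\xi(p)$, and let $\eta(p)$ be the second component of $X(z)$. The map $a:D\to\R^n$ is a submersion, and (\ref{ker}) gives
\begin{equation}\label{XY}
X(z)=Y(a(p),\eta(p)).
\end{equation}
So each curvature surface is a hypersurface in an affine space of dimension $k+1$. Differentiating (\ref{XY}) along $\delta\in TD$, and pairing with $d\xi(\delta')$ for $\delta'\in TD$, we find
\begin{equation}\label{BA}
B(a(p),\eta(p))(da(\delta),da(\delta'))=A(p)(\delta z,\delta'z).
\end{equation}
Therefore $B(a(p),\eta(p))$ has rank $m-k$, and its kernel contains $da(\{0\}\times TD_z)$.

\begin{definition}
A point $p=(z,\theta)$ of a wall is \textit{curved} if the hypersurface $D_z\subset\R^c$ has nonzero second fundamental form at $\theta$.
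\end{definition}

\begin{lemma}\label{jump}
If $p$ is curved, then $\rank B(a(p),\eta)>m-k$ for some $\eta$.
\end{lemma}

\begin{proof}
Suppose not, and write $B_0=B(a(p),\eta(p))$. For every $\eta$, the form $B(a(p),\eta)$ then vanishes on $\ker B_0\times\ker B_0$. Otherwise $B_0+\epsilon B(a(p),\eta)$ would have rank greater than $m-k$ for small $\epsilon\neq0$.

Let $\theta(s)$ be a curve in $D_z$ through $\theta$, and write $\xi(z,\theta(s))=(a(s),\gamma(a(s)))$. Then $\dot a(0)\in\ker B_0$. Since $\xi$ is linear in $\theta$,
\[
\xi(z,\ddot\theta(0))\big(Y(a(p),\eta)\big)=B(a(p),\eta)(\dot a(0),\dot a(0))=0
\]
for every $\eta$. Hence $\xi(z,\ddot\theta(0))\in T\K$, and $\ddot\theta(0)\in TD_z$ by (\ref{tangent}). So $p$ is not curved.
\end{proof}

\begin{definition}
A point $p_0$ of a wall is \textit{$e$-determined} if there is a function $\Phi(a,\eta)$ such that
\begin{enumerate}
\item[(a)] $\Phi$ is a polynomial of degree at most $e$ in $\eta$ and in the first and second derivatives of $\gamma$ at $a$, and is homogeneous in $\eta$;
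\item[(b)] $\Phi(a(p),\eta(p))=0$ for all $p\in D$ near $p_0$;
\item[(c)] $\partial\Phi/\partial\eta\neq0$ at $(a(p_0),\eta(p_0))$.
\end{enumerate}
\end{definition}

The $e$-determined points form an open subset of $D$, and so do the curved points.

\begin{proposition}\label{determined}
The $2m$-determined points are dense in the set of curved points of a wall.
\end{proposition}

\begin{proof}
Let $D'$ be a nonempty open set of curved points. By Lemma~\ref{jump}, after shrinking $D'$ there is a minor $\Delta(a,\eta)$ of $B$, of size $m-k+1$, such that the polynomial $\Delta(a(p),\cdot)$ is nonzero for every $p\in D'$. It vanishes at $\eta(p)$, by (\ref{BA}). Let $\mu\geq1$ be the least order of this vanishing for $p\in D'$, attained at $p_0$. All derivatives of $\Delta$ in $\eta$ of order $\mu-1$ satisfy (a) and (b), and one of them satisfies (c).
\end{proof}

\begin{proposition}\label{inq}
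Suppose that a polynomial $q$ on $\R^N$ vanishes on the graph of $u$, and that its Hessian is definite on each tangent space of the graph. Then every point of every wall is $e$-determined, with $e=2\deg q$.
\end{proposition}

\begin{proof}
Let $\hat q$ be the homogenization of $q$, and put $\Phi=\hat q\circ Y$. Conditions (a) and (b) hold by (\ref{XY}). Differentiating $\hat q\circ X=0$ twice, and using Euler's identity, shows that the differential of $\hat q$ at $X(z)$ is a covector $\xi(z,\theta_1)$ with $A(z,\theta_1)$ definite. If (c) failed, this covector would be tangent to $\K$. Then $A(z,\theta_1)$ would vanish on $K\times K$, by (\ref{tangent}) and Lemma~\ref{leaves}, which is impossible.
\end{proof}

\section{Jets}\label{sec:jets}

We now follow all the derivatives of $u$ along curvature surfaces. Fix $e$. In this section, \textit{bounded} means bounded in terms of $N$ and $e$ and, when a derivative is involved, its order.

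\begin{definition}
Let $\varphi:(\R^j,0)\to\R^l$ be a germ of bounded complexity. A smooth map $h$ defined near $\varphi(0)$ is \textit{controlled along} $\varphi$ if $(\partial^\alpha h)\circ\varphi$ has bounded complexity for every multi-index $\alpha$, including $\alpha=0$.
\end{definition}

In the following rules, the bounds in the conclusion depend only on the bounds in the hypothesis. We will apply the rules a bounded number of times.

\begin{lemma}\label{rules}
Let $\varphi$ and $\psi$ have bounded complexity.
\begin{enumerate}
\item[(a)] Control along $\varphi$ is preserved by differentiation, sums, products, and quotients with nonvanishing denominator. A polynomial of bounded degree in new variables $b$, with coefficients controlled along $\varphi$, is controlled along $(\varphi,\psi)$.
\item[(b)] If $g$ is controlled along $\varphi$, and $h$ along $g\circ\varphi$, then $h\circ g$ is controlled along $\varphi$.
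\item[(c)] Suppose that $F(a,b)$ is controlled along $(\varphi,\psi)$, that $F(\varphi,\psi)=0$, and that $\partial F/\partial b$ is invertible. Then the implicit function $b(a)$ defined by $F=0$ is controlled along $\varphi$.
\item[(d)] If $g$ is a submersion, and both $g$ and $h\circ g$ are controlled along $\varphi$, then $h$ is controlled along $g\circ\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the product and chain rules. The derivatives of positive order of an implicit or inverse function are universal rational expressions in the derivatives of the data, with a power of the Jacobian determinant as denominator. This proves (c), and also (d) when $g$ is a local diffeomorphism. For a general submersion, adjoin coordinate functions to $g$ to make it a local diffeomorphism.
\end{proof}

\begin{proposition}\label{step}
Let $\varphi:(\R^j,0)\to(U,z_0)$ be a germ along which $u$ is controlled. Let $p_0=(z_0,\theta_*)$ be an $e$-determined point of a wall, and let $v\in\ker A(p_0)$ be nonzero. Then $u$ is controlled along a germ $\varphi^+:(\R^{j+1},0)\to(U,z_0)$ with
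\[
\varphi^+(w,0)=\varphi(w),\qquad \frac{\partial\varphi^+}{\partial s}(0,0)=v .
\]
\end{proposition}

\begin{proof}
We first show that $\gamma$ is controlled. For $(z,\theta)\in D$, the polynomial $\det A(z,\theta+t\theta_0)$ vanishes at $t=0$ to order exactly $k$. Hence $D$ is the regular zero set of
\[
\Psi(z,\theta)=\partial_t^{\,k-1}\det A(z,\theta+t\theta_0)\big|_{t=0},
\]
and the derivative of $\Psi$ in the direction $\theta_0$ is nonzero on $D$. Parametrize $D$ by
\[
p(z,\theta')=(z,\theta'+t(z,\theta')\theta_0),
\]
where $\theta'$ lies in an affine hyperplane through $\theta_*$ transverse to $\theta_0$.

The function $\Psi$ is a polynomial in $\theta$ and $D^2u$. So $t(\varphi(w),\theta_*)$ is a regular solution of a polynomial equation with coefficients of bounded complexity, and it has bounded complexity itself. By Lemma~\ref{rules}(c), $t$ is controlled along $(\varphi,\theta_*)$. Then so is
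\[
\xi\circ p=(a\circ p,\ \gamma\circ a\circ p).
\]
Since $a\circ p$ is a submersion, Lemma~\ref{rules}(d) shows that $\gamma$ is controlled along $a_w=a(p(\varphi(w),\theta_*))$.

Next we move along the curvature surface. Write $Y=(Y^0,Y',Y'')$ in the original coordinates on $W$. Choose a linear map $\ell:\R^m\to\R^k$ that is an isomorphism on $K=\ker A(p_0)$. Consider the $k+2$ equations
\begin{equation}\label{system}
\begin{gathered}
\Phi(a_w,\eta)=0,\qquad Y^0(a_w,\eta)=1,\\
\ell\big(Y'(a_w,\eta)-\varphi(w)\big)=s\,\ell(v)
\end{gathered}
\end{equation}
for $\eta\in\R^{k+2}$. For $s=0$ they are solved by $\eta(p(\varphi(w),\theta_*))$.

We check that this system is regular at $w=0$, $s=0$. The tangent space of $\{\Phi(a_0,\cdot)=0\}$ at $\eta(p_0)$ has dimension $k+1$. Its image under $Y(a_0,\cdot)$ contains $X(z_0)$ by homogeneity, and it contains $dX(K)$ by (\ref{XY}). So this image is $\R X(z_0)\oplus dX(K)$, on which $(y^0,\ell(y'))$ is an isomorphism onto $\R^{k+1}$. Thus (\ref{system}) has a regular solution $\eta(w,s)$, and this solution has bounded complexity. Put
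\[
\varphi^+(w,s)=Y'(a_w,\eta(w,s)).
\]
Then $\varphi^+(w,0)=\varphi(w)$, and the description of the tangent space gives $\partial_s\varphi^+(0,0)=v$.

It remains to recover the derivatives of $u$ along $\varphi^+$. The map
\[
D\times(0,\infty)\to\R^n\times\R^{k+2},\qquad(p,\rho)\mapsto(a(p),\rho\,\eta(p)),
\]
is an immersion. Indeed, $a(p)$ and $\rho\,\eta(p)$ determine $\xi(p)$ and $\rho X(z)$ smoothly, and these determine $\theta$, $\rho$ and $z$. The source has dimension $N$, the target has dimension $N+1$, and $\Phi$ vanishes on the image. So the image coincides near $(a_0,\eta(p_0))$ with the smooth hypersurface $H=\{\Phi=0\}$.

It follows from (\ref{XY}) that $Z=Y'/Y^0$ is a submersion from $H$ to $U$, and that $u\circ Z=Y''/Y^0$ on $H$. Parametrize $H$ by solving $\Phi=0$ for one coordinate of $\eta$. By Lemma~\ref{rules}(a), (b) and (c), both $Z$ and $u\circ Z$ are controlled, in these parameters, along $(a_w,\eta(w,s))$. By Lemma~\ref{rules}(d), $u$ is controlled along $\varphi^+$.
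\end{proof}

\begin{definition}
A point $z\in U$ is \textit{rigid} if $\R^m$ is spanned by the kernels of $A$ at curved wall points lying over $z$.
\end{definition}

\begin{theorem}\label{local}
Let $u$ be a smooth map on a ball $U$, with fold-free graph.
\begin{enumerate}
\item[(a)] If, for a dense set of $z\in U$, the kernels of $A$ at $e$-determined wall points over $z$ span $\R^m$, then $u$ is Nash on $U$, of degree bounded in terms of $N$ and $e$.
\item[(b)] If the rigid points are dense in $U$, then $u$ is Nash on $U$, of degree bounded in terms of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) At a point $z_0$ of the dense set, choose a basis $v_1,\dots,v_m$ from the given kernels. The map $u$ is controlled along the constant germ $\R^0\to\{z_0\}$. Apply Proposition~\ref{step} with $v_1,\dots,v_m$ in turn. This gives a local diffeomorphism $\varphi:(\R^m,0)\to(U,z_0)$ along which $u$ is controlled. By Lemma~\ref{degree}, $u$ is Nash of bounded degree near $z_0$. Now apply Lemma~\ref{glue} to each component of $u$.

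(b) Let $z_0$ be rigid. Choose curved wall points $p_1,\dots,p_m$ over $z_0$ whose kernels contain $v_1,\dots,v_m$ respectively, where the $v_i$ form a basis. Choose small neighborhoods $D_i$ of the $p_i$ in their walls, so that all their points are curved and the kernels at any points of $D_1,\dots,D_m$ still span. By Proposition~\ref{determined}, the $2m$-determined points are open and dense in each $D_i$. Since $D_i\to U$ is a submersion, their projections are open and dense in a neighborhood of $z_0$. So there are points arbitrarily near $z_0$ that satisfy the condition in (a), with $e=2m$.
\end{proof}

\section{Conditions at one point}\label{sec:one}

We first give two criteria for rigidity. Suppose that $A(z,\theta_0)$ is positive definite on $U$. Let $\nu(z)$ be the maximum, over $\theta$, of the number of distinct eigenvalues of $A(z,\theta)$ relative to $A(z,\theta_0)$. This function is bounded and lower semicontinuous, so it is locally constant on a dense open set $U_0$.

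Let $z_0\in U_0$, and let $\theta_*$ attain the maximum $\nu(z_0)$. Near $(z_0,\theta_*)$, the distinct eigenvalues $\lambda_1<\dots<\lambda_\nu$ have constant multiplicities. They are therefore smooth, and analytic in $\theta$. They satisfy
\begin{equation}\label{shift}
\lambda_i(z,\theta+t\theta_0)=\lambda_i(z,\theta)+t,
\end{equation}
and we use this identity to extend them to all $t$. Each set $\{\lambda_i=0\}$ is then a wall. It passes through $(z_0,\theta-\lambda_i\theta_0)$, and its kernel there is the $\lambda_i$-eigenspace of $A(z_0,\theta)$. By (\ref{shift}), this point is curved exactly when the Hessian of $\lambda_i(z_0,\cdot)$ at $\theta$ is nonzero.

\begin{lemma}\label{elliptic}
If $z_0\in U_0$ has no reducing vector, then $z_0$ is rigid.
\end{lemma}

\begin{proof}
Use $A(z_0,\theta_0)$ as an inner product, and regard $A(\theta)=A(z_0,\theta)$ as a symmetric operator. Suppose that $v\neq0$ is orthogonal to the kernels at all curved wall points over $z_0$.

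On a small ball about $\theta_*$, each $\lambda_i(z_0,\cdot)$ is either linear or has nonzero Hessian on a dense set. In the second case $v$ is orthogonal to its eigenspaces throughout the ball. So there are distinct linear forms $l_1,\dots,l_r$, with $r\geq1$, such that
\[
\prod_j\big(A(\theta)-l_j(\theta)\big)v=0 .
\]
This polynomial identity holds on the ball, and hence for all $\theta$. Wherever the numbers $l_j(\theta)$ are distinct, we have $v=\sum_i v_i(\theta)$, where
\[
v_i(\theta)=\prod_{j\neq i}\frac{A(\theta)-l_j(\theta)}{l_i(\theta)-l_j(\theta)}\;v
\]
is the orthogonal projection of $v$ to $\ker(A(\theta)-l_i(\theta))$.

Thus $v_i$ is a bounded rational function whose denominator is a product of real linear forms. Boundedness forces these forms to cancel from the numerator, one after another. So $v_i$ is a bounded polynomial, hence a constant. Some $v_i$ is nonzero, and it satisfies $A(\theta)v_i=l_i(\theta)v_i$ for all $\theta$. It is a reducing vector, a contradiction.
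\end{proof}

The second criterion does not need a definite form.

\begin{lemma}\label{irred}
Let $m\geq3$ be odd. If $F(\theta)=\det A(z_0,\theta)$ is a nonzero polynomial, irreducible over $\C$, then $z_0$ is rigid.
\end{lemma}

\begin{proof}
The restriction of $F$ to a generic real affine line has odd degree and simple roots. So $F$ has a real zero $\theta_*$ with $dF\neq0$. There $A$ has corank one, and $D=\{\det A=0\}$ is a wall near $(z_0,\theta_*)$. Every nonempty open subset of $D_{z_0}$ is Zariski dense in the complex hypersurface $F=0$. Since $F$ is not linear, $D_{z_0}$ contains a nonempty open set of curved points.

Suppose that the kernels at these points are annihilated by a covector $\alpha\neq0$. At each of them, the adjugate matrix $\adj A$ is a multiple of $vv^T$, where $v$ spans the kernel. So $(\adj A)\alpha$ vanishes at these points, and its entries are divisible by $F$. They have degree $m-1$, so they are identically zero. This is impossible, since $A(z_0,\theta)$ is invertible for some $\theta$.
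\end{proof}

For a real polynomial $\beta$ on the space of $c$-tuples of symmetric $m\times m$ matrices, put $\beta_u(z)=\beta(D^2u(z))$. The hypotheses of both lemmas can be written as $\beta_u(z_0)\neq0$.

For Lemma~\ref{irred}, the reducible complex forms of degree $m$, together with zero, form a Zariski closed set. For Lemma~\ref{elliptic}, the complex tuples that have a complex reducing vector form a Zariski closed set. At an elliptic point, a complex reducing vector is a common eigenvector with real eigenvalues, so its real or imaginary part is a real reducing vector. Both closed sets are invariant under conjugation. In each case we take for $\beta$ the sum of the squares of real defining equations.

\begin{proposition}\label{onepoint}
Let $u$ be a smooth map on a ball $U$, with fold-free graph. Suppose that $O=\{\beta_u\neq0\}$ is nonempty, and that the rigid points of $O$ are dense in $O$. Then $O$ is dense in $U$, and $u$ is Nash on $U$, of degree bounded in terms of $N$.
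\end{proposition}

\begin{proof}
Let $\Omega$ be the open set on which $u$ is locally Nash. By Theorem~\ref{local}(b), $\Omega$ contains every ball in which $O$ is dense. In particular it contains $O$. Let $\Omega_0$ be a component of $\Omega$ that meets $O$. By analyticity, $O$ is dense in $\Omega_0$. It therefore suffices to prove that $\Omega_0=U$.

Suppose not. There is then a closed ball in $U$, with interior in $\Omega_0$, that has a boundary point $b\notin\Omega$. Each component $u^i$ satisfies an irreducible equation $P_i(z,u^i)=0$ on $\Omega_0$, and so its Taylor series at $b$ satisfies the same equation. Hence the Taylor series of $u$ at $b$ converges to a Nash map $u_0$ on a ball $V\subset U$ centered at $b$. We will show that $u=u_0$ on $V$, contrary to $b\notin\Omega$.

\textit{First, $u=u_0$ on some open subset of $V\cap\Omega_0$.} Since $P_i(z,y)$ is irreducible, the analytic function $\partial_yP_i(z,u_0^i(z))$ is not identically zero. So there is a thin open cone with vertex $b$, contained in $\Omega_0$ near $b$, on which all these functions are bounded below in absolute value by a power of $|z-b|$. On this cone,
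\[
0=P_i(z,u^i)-P_i(z,u^i_0)=(u^i-u_0^i)\big(\partial_yP_i(z,u_0^i)+O(|u^i-u_0^i|)\big).
\]
As $u-u_0$ vanishes to infinite order at $b$, the second factor is nonzero on the cone near $b$. So $u=u_0$ there. In particular, the Nash function $\beta_{u_0}$ is not identically zero.

\textit{Second, this equality spreads over $V$.} Let $Z\subset V$ be the zero set of $\beta_{u_0}$. There is a closed semi-algebraic set $Z'\subset Z$, of dimension at most $m-2$, such that near each point of $Z\setminus Z'$ we have
\[
\beta_{u_0}=t^\mu\cdot(\text{a nonvanishing function})
\]
for an analytic coordinate $t$ and some $\mu\geq1$. To obtain it, remove from $Z$ the points where it is not a smooth hypersurface, or where the order of $\beta_{u_0}$ along $Z$ is not locally constant. The set $V\setminus Z'$ is connected and dense in $V$.

Let $E$ be the interior of $\{u=u_0\}$, which is nonempty. Let $z\in V\setminus Z'$ lie in its closure. Then $u-u_0$ vanishes to infinite order at $z$, so $z\in E$ as soon as we know that $z\in\Omega$. If $z\notin Z$, then $\beta_u(z)=\beta_{u_0}(z)\neq0$, and so $z\in\Omega$. It follows that every component of $V\setminus Z$ that meets $E$ is contained in $E$.

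If $z\in Z$, then $E$ consequently contains one side of the hypersurface $t=0$ near $z$. So $u-u_0$ vanishes to infinite order along this hypersurface, and
\[
\beta_u=\beta_{u_0}+O(|t|^{\mu+1})
\]
near $z$. Thus $\beta_u\neq0$ for small $t\neq0$, on both sides. So $O$ is dense in a ball about $z$, and again $z\in\Omega$.

We have shown that $E\setminus Z'$ is open and closed in $V\setminus Z'$. Hence $u=u_0$ on $V$.
\end{proof}

\section{Application to Compact Tight Submanifolds}\label{sec:tight}

Throughout this section, $f:M^m\to\R^N$ is a $C^\infty$ tight immersion. By Lemma~\ref{fold}, the preceding sections apply to each of its local graphs. The three theorems below hold, with the same proofs, for every fold-free immersion of a connected manifold, compact or not.

\begin{theorem}\label{main}
Let $M_0$ be a component of the set $M_+$ of elliptic points. If one point of $M_0$ has no reducing vector, then $f|_{M_0}$ is algebraic, of degree bounded in terms of $N$. In particular, if $f(M)$ lies in a smooth ovaloid, then either $f$ is algebraic or every point of $M$ has a reducing vector.
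\end{theorem}

\begin{proof}
Cover $M_0$ by graphs over balls, on each of which some $A(z,\theta_0)$ is positive definite. Let $\beta$ be the polynomial that detects reducing vectors. By Lemma~\ref{elliptic}, on each ball the rigid points are dense in $\{\beta_u\neq0\}$. If one of the graphs contains a point without reducing vectors, Proposition~\ref{onepoint} shows that it is Nash of bounded degree, and that such points are dense in it. Every graph that overlaps it then contains such a point too. Since $M_0$ is connected, the conclusion holds for all the graphs.

If $f(M)$ lies in an ovaloid, the conormal of the ovaloid gives a definite $A_\xi$ at each point, so $M_+=M$.
\end{proof}

\begin{theorem}\label{odd}
Let $m\geq3$ be odd. If $\det A_\xi$ is a nonzero polynomial in $\xi$, irreducible over $\C$, at one point of $M$, then $f$ is algebraic, of degree bounded in terms of $N$.
\end{theorem}

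\begin{proof}
Cover all of $M$ by graphs over balls, and argue in the same way, using Lemma~\ref{irred} and the polynomial $\beta$ that detects reducibility.
\end{proof}

\begin{theorem}\label{ovaloid}
Suppose that a polynomial $q$ vanishes on $f(M)$, and that its Hessian is definite on $df(T_xM)$ for every $x\in M$. Then $f$ is algebraic, of degree bounded in terms of $N$ and $\deg q$. In particular, every tight submanifold of an algebraic ovaloid is algebraic.
\end{theorem}

\begin{proof}
Every point is elliptic, so we may use graphs on which some $A(z,\theta_0)$ is positive definite. Over each point of the dense set $U_0$ of Section~\ref{sec:one}, the kernels of the walls $\{\lambda_i=0\}$ include all the eigenspaces of one symmetric operator. Hence they span. All wall points are determined, by Proposition~\ref{inq}, and Theorem~\ref{local}(a) applies.

Here an algebraic ovaloid means one along which some polynomial $q$ vanishes with $dq\neq0$. The Hessian of $q$ is then definite on its tangent spaces.
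\end{proof}

Taking $q=|x|^2-1$ gives a proof of Kuiper's Conjecture. Tight surfaces in $\R^3$ can have any genus, and the next result shows that nothing similar occurs under our hypotheses.

\begin{corollary}\label{finite}
For each $m$, only finitely many closed $m$-manifolds, up to homeomorphism, admit a tight embedding that either lies in an ovaloid and has a point without reducing vectors, or satisfies the hypothesis of Theorem~\ref{odd}. The image of each such embedding is semi-algebraic.
\end{corollary}

\begin{proof}
Passing to the affine span, we may assume by Kuiper's bound \cite{K,CR} that $N\leq m(m+3)/2$. Take affine coordinates $(z,y^1,\dots,y^c)$ in which an open part of $M$ is a Nash graph of bounded degree. By analytic continuation, there are irreducible polynomials $P_i(z,y^i)$ of bounded degree that vanish on all of $M$, while $\partial P_i/\partial y^i$ does not. The set
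\[
S=\{P_i=0,\ \partial P_i/\partial y^i\neq0\ \text{ for all }i\}
\]
is a semi-algebraic $m$-manifold. The set $M\cap S$ is dense in $M$, and it is open and closed in $S$. So $M$ is the closure of a union of components of $S$.

As the coefficients of the $P_i$ vary, the pairs $(\overline S,S)$ form a semi-algebraic family. By Hardt's triviality theorem \cite[Section 9.3]{BCR}, they have only finitely many topological types. Each $S$ has finitely many components, and the result follows.
\end{proof}

\begin{example}
Embed the Grassmannian of $k$-planes in $\R^l$ as the set of orthogonal projections of rank $k$, and assume that $k(l-k)\geq2$. This embedding is tight and lies in a sphere. Its tangent space is the space of $k\times(l-k)$ matrices, and its shape operators are the maps $v\mapsto Pv-vQ$, with $P$ and $Q$ symmetric. They have no common eigenvector. Ellipticity and the absence of reducing vectors are open conditions. So every smooth tight immersion that is $C^2$-close to this one is algebraic, although it is not assumed to satisfy any polynomial equation.
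\end{example}

\begin{example}\label{CP2}
We show that in Theorem~\ref{main} the conclusion need not extend beyond $M_+$. Let $Q=\operatorname{diag}(1,1,-2)$, and project the standard embedding of $\C P^2$ in $\R^8$ along $Q$. Since $Q$ has rank three, this gives an embedding in $\R^7$. It is tight, because its height functions are height functions of the standard embedding.

Its Hessians at $[x]$ are the Hermitian forms $H$ on $x^\perp$ that satisfy $\trace(H\,Q|_{x^\perp})=0$, and they form a space of dimension three. At $x=e_1$ this space contains a definite form. Its elements are not simultaneously diagonalizable, so there is no reducing vector. At $x=e_3$, every nonzero element is nondegenerate of index two.

Make a $C^2$-small, non-analytic perturbation supported near $[e_3]$. This can change only critical points of index two. A nondegenerate height function of the new embedding thus has one minimum, one maximum, and no critical point of odd index. Since the Euler characteristic is three, it has exactly one further critical point. The new embedding is tight, and is not algebraic.
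\end{example}

In codimension two, and for the complete flag manifolds, every elliptic point has reducing vectors. Our method then needs an algebraic ovaloid, as in Theorem~\ref{ovaloid}.

\begin{question}\label{question}
Must a tight submanifold of a smooth ovaloid that is not algebraic be a sphere bundle, with fibers tangent to reducing vectors?
\end{question}

\end{document}
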